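# The Fujita–Kato theorem for Hall-MHD from a single L² estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Danchin and Tan on global well-posedness of the Hall-MHD system for small data in critical Sobolev spaces. The proof rests on the L² estimate for the difference of two solutions. Applied to a solution and its translates, this estimate gives the critical bound, continuity in time and higher regularity. Applied to two Fourier truncations, it gives existence. No fractional product or commutator estimate, Littlewood–Paley theory, compactness argument or earlier result on Hall-MHD is used.

## 1. Introduction

Let $\mu,\varepsilon>0$. On $\mathbb R_+\times\mathbb R^3$, consider the Hall-MHD system with equal viscosity and resistivity:

$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla p=J\times B+\mu\Delta u,\\
&\partial_tB=\operatorname{curl}\big((u-\varepsilon J)\times B\big)+\mu\Delta B,\\
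&\operatorname{div}u=\operatorname{div}B=0,\qquad J=\operatorname{curl}B .
\end{aligned}\tag{1}
$$

Write $\|f\|_r=\||\xi|^r\hat f\|_{L^2}$ for the norm of $\dot H^r$. Put

$$
v=u-\varepsilon J,\qquad U=(u,B,v),\qquad E_T=L^\infty(0,T;\dot H^{1/2})\cap L^2(0,T;\dot H^{3/2}),
$$

with $\|U\|_r^2=\|u\|_r^2+\|B\|_r^2+\|v\|_r^2$.

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. Let $u_0,B_0$ be divergence free, and suppose that $U_0=(u_0,B_0,u_0-\varepsilon\operatorname{curl}B_0)\in\dot H^{1/2}$ satisfies $\|U_0\|_{1/2}<c\mu$.*

*Then (1) has a unique global solution with these data and with $U\in E_\infty$. Moreover $U\in C_b(\mathbb R_+;\dot H^{1/2})$, and for all $t\ge t_0\ge0$,*

$$
\|U(t)\|_{1/2}^2+\frac\mu2\int_{t_0}^t\|U\|_{3/2}^2\,d\tau\le\|U(t_0)\|_{1/2}^2 .\tag{2}
$$

*In particular, $\|U(t)\|_{1/2}$ is nonincreasing.*

*If also $u_0\in H^s$ and $B_0\in H^{s+1}$ for some $s\ge0$, then*

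$$
(u,B)\in C_b(\mathbb R_+;H^s\times H^{s+1}),\qquad(\nabla u,\nabla B)\in L^2(\mathbb R_+;H^s\times H^{s+1}).
$$

This contains the whole of the main theorem of Danchin and Tan [2, Theorem 2.1], which is the analogue for (1) of the Fujita–Kato theorem [3].

### Previous results

Chae, Degond and Liu [4] constructed smooth solutions, and Chae and Lee [5] proved continuation criteria and small-data results. At the regularity of Theorem 1, $B_0$ need not be bounded, and the known proofs rely on a cancellation in the quasilinear Hall term. Danchin and Tan gave two proofs.

* In [1, Theorem 2.3] they prove existence and uniqueness in $\dot B^{1/2}_{2,r}$, using Littlewood–Paley localization and commutator estimates. That method does not give (2).
* In [2] they give a more elementary proof that includes (2). It is the simplest earlier proof that I know.

Later work treats other critical spaces [6, 7] and a generalized electron MHD equation [8]. I also recall a preprint of Tan [9] on small data with unequal viscosity and resistivity. I have not been able to consult it, so the comparison below is with [2].

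### What is new

The contribution is the proof. An L² difference estimate is already needed in [2] for uniqueness. We show that a sharpened form of it, Lemma 4 below, replaces the other parts of the argument.

| Part of the theorem | In [2] | Here |
|---|---|---|
| Uniqueness | L² difference estimate | Lemma 4 for two solutions |
| Inequality (2) | Eight trilinear terms, bounded by fractional Leibniz and Kato–Ponce commutator estimates | Lemma 4 for $U(\cdot+h)-U$, integrated in $h$ |
| Approximate solutions | Local theory of [4] and BMO continuation criterion of [5] | Picard's theorem for ODEs |
| Convergence | Time-derivative bounds, cutoffs, Ascoli's theorem, diagonal extraction | Lemma 4 for two approximations |
| $H^s$ regularity | Eight more fractional estimates and a further regularization | Lemma 4 and the ordinary Leibniz rule, applied to the solution itself |

The proof includes the case $s=1/2$, which is excluded in [2]. It also gives continuity of $J$ in $\dot H^{1/2}$, which the method of [2] does not. A few more lines give the following.

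**Theorem 2.**

*(i) The solution in Theorem 1 satisfies $\|U(t)\|_{1/2}\to0$ as $t\to\infty$.*

*(ii) For divergence-free data with $U_0\in\dot H^{1/2}$ of any size, there is $T>0$ such that (1) has a unique solution with $U\in E_T$. It satisfies $U\in C([0,T];\dot H^{1/2})$.*

Part (i) is known [2, Corollary 2.3]. Part (ii) answers the question in Remark 1 of the arXiv version of [2].

**Borrowed ideas.** The unknown $v$ and the cancellation of the Hall term in its energy estimate are due to Danchin and Tan [1]. Comparing a solution with its translates is classical, as in Nirenberg's difference quotients and Kruzhkov's estimates for conservation laws. Bahouri, Chemin and Gallagher [10] combine differences with stability estimates in a Navier–Stokes problem. Fourier truncation is Friedrichs' method, and an L² Cauchy argument for truncations of an MHD system appears in [11].

## 2. Standard tools

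All fields are real, and their Fourier transforms are locally integrable functions. The symbol $\lesssim$ hides an absolute constant, and $\langle\cdot,\cdot\rangle$ is the L² pairing. Besides the theorems of Picard and Gronwall, we use three textbook facts.

**Sobolev and Agmon inequalities.**

$$
\|f\|_{L^3}\lesssim\|f\|_{1/2},\qquad\|f\|_{L^6}\lesssim\|f\|_1,\qquad\|f\|_{L^\infty}^2\lesssim\|f\|_1\|f\|_2 .
$$

By Cauchy–Schwarz we also have $\|f\|_r^2\le\|f\|_{r-1/2}\|f\|_{r+1/2}$. In particular, $E_T\subset L^4(0,T;\dot H^1)$ for $T\le\infty$.

**The energy identity** [12, Chapter III, Lemma 1.2]. If $W\in L^2(0,T;H^1)$ and $\partial_tW\in L^2(0,T;H^{-1})$, then $W\in C([0,T];L^2)$, and $\|W\|_0^2$ is absolutely continuous with derivative $2\langle\partial_tW,W\rangle$.

**Differences.** Let $\delta_hf=f(\cdot+h)-f$. Since $|e^{i\theta}-1|^2\le\min(2|\theta|,\theta^2)$,

$$
\|\delta_hf\|_0^2\le2|h|\,\|f\|_{1/2}^2,\qquad\|\delta_hf\|_0\le|h|\,\|f\|_1 .
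$$

Let $0<\sigma<1$. By rotation and scaling, a suitable multiple $dm_\sigma$ of $|h|^{-3-2\sigma}dh$ satisfies $\int|e^{ih\cdot\xi}-1|^2\,dm_\sigma(h)=|\xi|^{2\sigma}$. Hence

$$
\int_{\mathbb R^3}\|\delta_hf\|_r^2\,dm_\sigma(h)=\|f\|_{r+\sigma}^2 .\tag{3}
$$

## 3. The L² estimate

Replacing $U$ by $\frac\varepsilon\mu U(\varepsilon^2t/\mu,\varepsilon x)$ divides the $\dot H^{1/2}$ norm by $\mu$ and reduces both theorems to the case $\mu=\varepsilon=1$. We assume this from now on.

Call a triple $U=(u,B,v)$ *admissible* if $\operatorname{div}u=\operatorname{div}B=0$ and $v=u-\operatorname{curl}B$. All triples below are admissible. For such a triple $|\xi||\hat B|=|\hat u-\hat v|$, so

$$
\|\nabla B\|_r\lesssim\|U\|_r,\qquad\|U\|_{H^s}\simeq\|u\|_{H^s}+\|B\|_{H^{s+1}} .\tag{4}
$$

Let $\mathbb P$ be the Leray projector. For $U=(u,B,v)$ and $U'=(u',B',v')$, set

$$
F=\tfrac12\mathbb P\operatorname{div}(B\otimes B'+B'\otimes B-u\otimes u'-u'\otimes u),\qquad X=\tfrac12(v\times B'+v'\times B),
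$$

$$
Q(U,U')=(F,\ \operatorname{curl}X,\ F+\mathbb P\Delta X).
$$

The triple $Q(U,U')$ is admissible because $\mathbb P\Delta=-\operatorname{curl}\operatorname{curl}$. Since $J\times B=\operatorname{div}(B\otimes B)-\frac12\nabla|B|^2$, eliminating the pressure in the usual way turns (1) into

$$
\partial_tU=\Delta U+Q(U,U).
$$

Here the third equation is the first minus the curl of the second. The map $Q$ commutes with translations and is bilinear and symmetric. Thus

$$
Q(U,U)-Q(U',U')=Q(U+U',U-U').\tag{5}
$$

**Lemma 3.** *If $U\in\dot H^{1/2}\cap\dot H^1$ and $U'\in\dot H^1$, then*

$$
\|Q(U,U')\|_{-1}\lesssim(\|U\|_{1/2}+\|U\|_1)\,\|U'\|_1 .\tag{6}
$$

*If also $U'\in L^2$, then*

$$
|\langle Q(U,U'),U'\rangle|\lesssim\|U\|_1\,\|U'\|_0^{1/2}\,\|U'\|_1^{3/2}.\tag{7}
$$

*Proof.* Write $\Delta X=\sum_j\partial_j(\partial_jX)$, where

$$
2\,\partial_jX=\partial_jv'\times B+\partial_jv\times B'+v\times\partial_jB'+v'\times\partial_jB .
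$$

The first term contributes $R=\big(0,0,\frac12\mathbb P\sum_j\partial_j(\partial_jv'\times B)\big)$ to $Q(U,U')$. Since $\mathbb Pv'=v'$,

$$
\|R\|_{-1}\lesssim\|B\|_{L^\infty}\|U'\|_1,\qquad\langle R,U'\rangle=-\frac12\sum_j\int(\partial_jv'\times B)\cdot\partial_jv'\,dx=0 .
$$

Put $a=|U|+|\nabla B|$ and $a'=|U'|+|\nabla B'|$. Up to the projector $\mathbb P$, every other term of $Q(U,U')$ is one derivative of a product bounded by $aa'$ or by $|\nabla v||B'|$. Hence

$$
\|Q(U,U')-R\|_{-1}\lesssim\|aa'\|_{L^2}+\|U\|_1\|B'\|_{L^\infty}.
$$

By (4) and the Sobolev and Agmon inequalities,

$$
\|a\|_{L^3}\lesssim\|U\|_{1/2},\qquad\|a\|_{L^6}+\|B\|_{L^\infty}\lesssim\|U\|_1,\qquad\|a\|_{L^3}+\|B\|_{L^\infty}\lesssim\|U\|_0^{1/2}\|U\|_1^{1/2},
$$

and likewise for $U'$. Now $\|aa'\|_{L^2}\le\|a\|_{L^3}\|a'\|_{L^6}$ gives (6), and $\|aa'\|_{L^2}\le\|a\|_{L^6}\|a'\|_{L^3}$ gives (7). ∎

From now on $T$ is finite. By (6) and the inclusion $E_T\subset L^4(0,T;\dot H^1)$,

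$$
Q:E_T\times E_T\to L^2(0,T;\dot H^{-1})\quad\text{is bounded.}\tag{8}
$$

Every evolution equation below has its right side in $L^2(0,T;\dot H^{-1})$. We read it in time-integrated form, so that the unknown is defined at every time.

Let $P_n$ be the Fourier projection onto $\{|\xi|\le n\}$, and let $P_\infty$ be the identity.

**Lemma 4.** *Let $1\le n\le\infty$, $A\in E_T$, and $W=P_nW\in L^2(0,T;\dot H^1)$ with $W(0)\in L^2$. Suppose that*

$$
\partial_tW=\Delta W+P_nQ(A,W)+f,\qquad\text{where}\quad Q(A,W),\,f\in L^2(0,T;\dot H^{-1}).
$$

*Then $W\in C([0,T];L^2)$ and, with an absolute constant $K>0$,*

$$
\frac d{dt}\|W\|_0^2+\|W\|_1^2\le K\|A\|_1^4\|W\|_0^2+2\langle f,W\rangle\qquad\text{for a.e. }t.
$$

*Proof.* We have $\partial_tW\in L^2(0,T;H^{-1})$ and $W(0)\in L^2$, so $W$ is bounded in $H^{-1}$. Together with $W\in L^2(0,T;\dot H^1)$, this gives $W\in L^2(0,T;H^1)$. The energy identity therefore applies:

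$$
\frac d{dt}\|W\|_0^2+2\|W\|_1^2=2\langle Q(A,W),W\rangle+2\langle f,W\rangle .
$$

By (7) and Young's inequality, the first term on the right is at most $\|W\|_1^2+K\|A\|_1^4\|W\|_0^2$. ∎

By (8), the hypothesis on $Q(A,W)$ holds whenever $W\in E_T$.

## 4. Proof of Theorem 1

For $1\le n\le\infty$, consider

$$
\partial_tU=\Delta U+P_nQ(U,U),\qquad U=P_nU .\tag{S$_n$}
$$

System (1) is the case $n=\infty$.

### Step 1. Two solutions: uniqueness

Let $U,U'\in E_T$ solve (S$_\infty$) with the same data. By (5), Lemma 4 applies to $W=U-U'$, with $A=U+U'$ and $f=0$. Since $W(0)=0$ and $\|A\|_1^4$ is integrable, Gronwall's lemma gives $W=0$.

### Step 2. A solution and its translate: continuity and inequality (2)

Let $U\in E_T$ solve (S$_n$) for some $n\le\infty$, with $U(0)\in\dot H^{1/2}$. Its translate $U(\cdot+h)$ solves the same equation, and $\delta_hU(0)\in L^2$. Apply Lemma 4 to $W=\delta_hU$, with $A=U(\cdot+h)+U$ and $f=0$. With $L=16K$, we obtain $\delta_hU\in C([0,T];L^2)$ and

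$$
\frac d{dt}\|\delta_hU\|_0^2+\|\delta_hU\|_1^2\le L\|U\|_1^4\,\|\delta_hU\|_0^2 .\tag{9}
$$

Gronwall's lemma gives

$$
\|\delta_hU(t)\|_0^2+\int_0^t\|\delta_hU\|_1^2\,d\tau\le e^{LI(t)}\|\delta_hU(0)\|_0^2,\qquad I(t)=\int_0^t\|U\|_1^4\,d\tau .\tag{10}
$$

By (3), the function $h\mapsto e^{LI(T)}\|\delta_hU(0)\|_0^2$ is $m_{1/2}$-integrable. Dominated convergence then shows that

$$
\|U(t')-U(t)\|_{1/2}^2=\int\|\delta_hU(t')-\delta_hU(t)\|_0^2\,dm_{1/2}(h)\longrightarrow0\qquad\text{as }t'\to t .
$$

Thus $U\in C([0,T];\dot H^{1/2})$.

Next integrate (9) over $[t_0,t]$, and then against $dm_{1/2}(h)$. By (3) and $\|U\|_1^4\le\|U\|_{1/2}^2\|U\|_{3/2}^2$,

$$
\|U(t)\|_{1/2}^2+\int_{t_0}^t\big(1-L\|U\|_{1/2}^4\big)\|U\|_{3/2}^2\,d\tau\le\|U(t_0)\|_{1/2}^2 .\tag{11}
$$

Set $c=(2L)^{-1/4}$ and suppose that $\|U(0)\|_{1/2}<c$. If $\|U(t)\|_{1/2}$ reached $c$ at a first time $t$, then (11) with $t_0=0$ would give $c\le\|U(0)\|_{1/2}$, a contradiction. So $L\|U\|_{1/2}^4\le\frac12$ throughout, and (11) gives (2) on $[0,T]$.

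### Step 3. Two truncations: existence

For a positive integer $n$, let $V_n$ be the Hilbert space of admissible $U\in\dot H^{1/2}$ with $U=P_nU$. We have $\|P_ng\|_{r'}\le n^{r'-r}\|g\|_r$ for $r'\ge r$. Together with (6), this shows that $\Delta:V_n\to V_n$ and $P_nQ:V_n\times V_n\to V_n$ are bounded.

By Picard's theorem, (S$_n$) has a maximal solution $U^n$ in $V_n$ with $U^n(0)=P_nU_0$. By Step 2 it satisfies (2). Hence it is global, and the sequence $(U^n)$ is bounded in $E_\infty$.

Fix $T$ and let $m>n$. By (5), Lemma 4, with projection $P_m$, applies to

$$
W=U^m-U^n,\qquad A=U^m+U^n,\qquad f=(P_m-P_n)Q(U^n,U^n).
$$

Both $W(0)$ and $f$ have frequencies in $\{|\xi|\ge n\}$, so

$$
\|W(0)\|_0^2\le n^{-1}\|U_0\|_{1/2}^2,\qquad|\langle f,W\rangle|\le n^{-1/2}\|Q(U^n,U^n)\|_{-1}\|W\|_{3/2}.
$$

By (8) and the bound in $E_T$, the last two norms are bounded in $L^2(0,T)$, and $\|A\|_1$ is bounded in $L^4(0,T)$. Gronwall's lemma gives

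$$
\sup_{[0,T]}\|U^m-U^n\|_0^2+\int_0^T\|U^m-U^n\|_1^2\,dt\le C_T\,n^{-1/2},
$$

with $C_T$ independent of $m$ and $n$.

Hence there is an admissible $U$ such that $U^n-U\to0$ in $C([0,T];L^2)\cap L^2(0,T;\dot H^1)$ for every $T$. We have $U(0)=U_0$, and $U\in E_\infty$ by Fatou's lemma. By (5) and (6),

$$
Q(U^n,U^n)-Q(U,U)=Q(U^n+U,U^n-U)\longrightarrow0\quad\text{in }L^1(0,T;\dot H^{-1}).
$$

The projections $P_n$ converge strongly to the identity on $\dot H^{-1}$, so $U$ solves (S$_\infty$). Step 2, applied to $U$ itself, gives $U\in C_b(\mathbb R_+;\dot H^{1/2})$ and (2) for all $t\ge t_0\ge0$.

### Step 4. Derivatives: higher regularity

By (4), it remains to show that $U_0\in H^s$ implies

$$
U\in C_b(\mathbb R_+;H^s),\qquad\nabla U\in L^2(\mathbb R_+;H^s).\tag{12}
$$

Let $(A,W)$ be either $(U,U)$ or $(U(\cdot+h)+U,\ \delta_hU)$. In both cases $\partial_tW=\Delta W+Q(A,W)$. For integer $k$ use the norm $\|g\|_{H^k}^2=\sum_{|\alpha|\le k}\|\partial^\alpha g\|_0^2$. We claim that, for both choices and every integer $0\le k\le s$,

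$$
W\in C(\mathbb R_+;H^k),\qquad\sup_{t\ge0}\|W\|_{H^k}^2+\int_0^\infty\|\nabla W\|_{H^k}^2\,dt\le M_k\|W(0)\|_{H^k}^2,\tag{13}
$$

where $M_k$ may depend on $U$ but not on $h$.

For $k=0$ this follows from Lemma 4 and Gronwall's lemma, since $U\in L^4(\mathbb R_+;\dot H^1)$.

Let $1\le k\le s$, and assume (13) for $k-1$. Divide the inequality for $W=\delta_hU$ by $|h|^2$. Its right side is then at most $M_{k-1}\|\nabla U_0\|_{H^{k-1}}^2$. Let $h\to0$ along each coordinate axis and use Fatou's lemma on the Fourier side. Together with the inequality for $W=U$, this gives

$$
U\in L^\infty(\mathbb R_+;H^k),\qquad\nabla U\in L^2(\mathbb R_+;H^k).
$$

The same therefore holds for $A$ and $W$.

For $|\alpha|\le k$, the Leibniz rule gives

$$
\partial_t\partial^\alpha W=\Delta\partial^\alpha W+Q(A,\partial^\alpha W)+f_\alpha,\qquad f_\alpha=\sum_{0\ne\beta\le\alpha}\binom\alpha\beta Q(\partial^\beta A,\partial^{\alpha-\beta}W).
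$$

In the sum, $1\le|\beta|\le k$ and $|\alpha-\beta|\le k-1$. So (6) yields

$$
\|f_\alpha\|_{-1}\le C_k\|\nabla A\|_{H^k}\|W\|_{H^k},\qquad\|Q(A,\partial^\alpha W)\|_{-1}\lesssim\|A\|_{H^1}\|\nabla W\|_{H^k}.
$$

Both bounds are square integrable in time, so Lemma 4 applies to $\partial^\alpha W$. In particular, $W\in C(\mathbb R_+;H^k)$. Use

$$
2\langle f_\alpha,\partial^\alpha W\rangle\le2\|f_\alpha\|_{-1}^2+\tfrac12\|\partial^\alpha W\|_1^2
$$

and sum over $\alpha$ to obtain

$$
\frac d{dt}\|W\|_{H^k}^2+\frac12\|\nabla W\|_{H^k}^2\le C_k'\big(\|U\|_1^4+\|\nabla U\|_{H^k}^2\big)\|W\|_{H^k}^2 .
$$

The factor in parentheses is integrable on $\mathbb R_+$ and independent of $h$. Gronwall's lemma proves (13) for $k$.

If $s$ is an integer, (12) is the case $W=U$ of (13). Otherwise write $s=k+\sigma$ with $0<\sigma<1$. By (3),

$$
\|g\|_{H^s}^2\simeq\|g\|_{H^k}^2+\int\|\delta_hg\|_{H^k}^2\,dm_\sigma(h).
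$$

Integrate (13) for $W=\delta_hU$ against $dm_\sigma(h)$, and add (13) for $W=U$. This gives the bounds in (12). Continuity in $H^s$ follows by dominated convergence as in Step 2, with dominating function $4M_k\|\delta_hU_0\|_{H^k}^2$.

This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

**(i)** Since $U\in L^4(\mathbb R_+;\dot H^1)$, there are times $t_j\to\infty$ with $\|U(t_j)\|_1\to0$. Then $\|\delta_hU(t_j)\|_0\le|h|\,\|U(t_j)\|_1\to0$ for every $h$. By (3), (10) and dominated convergence, $\|U(t_j)\|_{1/2}\to0$. The claim follows because $\|U(t)\|_{1/2}$ is nonincreasing.

**(ii)** Uniqueness and continuity in Steps 1 and 2 did not use smallness. The convergence argument in Step 3 used only a bound for $(U^n)$ in $E_T$. It therefore suffices to prove such a bound for some $T>0$.

Put

$$
M=\|U_0\|_{1/2}^2,\qquad\omega(\rho)=\int_{|h|<\rho}\|\delta_hU_0\|_0^2\,dm_{1/2}(h).
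$$

By (3), $\omega(\rho)\to0$ as $\rho\to0$. Let $I_n(t)=\int_0^t\|U^n\|_1^4\,d\tau$, and let $t$ be a time in the lifespan of $U^n$ with $I_n(t)\le1$.

Since $\|\delta_hP_nU_0\|_0\le\|\delta_hU_0\|_0$, formulas (3) and (10) give $\|U^n\|_{1/2}^2\le e^LM$ on $[0,t]$. Next apply (3) with $r=1$ and $\sigma=\frac12$. Use (10) for $|h|<\rho$, and $\|\delta_hU^n\|_1\le2\|U^n\|_1$ for $|h|\ge\rho$. This gives

$$
\int_0^t\|U^n\|_{3/2}^2\,d\tau\le e^L\omega(\rho)+\frac C\rho\int_0^t\|U^n\|_1^2\,d\tau\le e^L\omega(\rho)+\frac{C\sqrt t}\rho ,
$$

with $C$ absolute. By interpolation,

$$
I_n(t)\le e^LM\Big(e^L\omega(\rho)+\frac{C\sqrt t}\rho\Big).
$$

Choose $\rho$, and then $T$, so that the right side is at most $\frac12$ for $t\le T$. These choices do not depend on $n$. The continuous function $I_n$ starts at $0$, so it cannot reach $1$ by time $T$. The bounds above then show that $U^n$ exists on $[0,T]$ and is bounded in $E_T$, uniformly in $n$. ∎

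## References

1. R. Danchin and J. Tan, *On the well-posedness of the Hall-magnetohydrodynamics system in critical spaces*, Comm. Partial Differential Equations 46 (2021); arXiv:1911.03246.
2. R. Danchin and J. Tan, *The global solvability of the Hall-magnetohydrodynamics system in critical Sobolev spaces*, Commun. Contemp. Math. 24 (2022); arXiv:1912.09194. Numbering and comparisons refer to the arXiv versions of [1] and [2].
3. H. Fujita and T. Kato, *On the Navier–Stokes initial value problem I*, Arch. Rational Mech. Anal. 16 (1964), 269–315.
4. D. Chae, P. Degond and J.-G. Liu, *Well-posedness for Hall-magnetohydrodynamics*, Ann. Inst. H. Poincaré Anal. Non Linéaire 31 (2014), 555–565.
5. D. Chae and J. Lee, *On the blow-up criterion and small data global existence for the Hall-magnetohydrodynamics*, J. Differential Equations 256 (2014), 3835–3858.
6. L. Liu and J. Tan, *Global well-posedness for the Hall-magnetohydrodynamics system in larger critical Besov spaces*, arXiv:2001.02588.
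7. L. C. F. Ferreira and R. P. da Silva, *On the well-posedness of the Hall-MHD system in a critical setting of Besov-Morrey type*, arXiv:2410.20465.
8. C. Wu, *Existence, uniqueness, and smoothing for generalized EMHD*, arXiv:2603.15986.
9. J. Tan, *New energy functionals for the incompressible Hall-MHD system*, preprint (cited from memory).
10. H. Bahouri, J.-Y. Chemin and I. Gallagher, *Stability by rescaled weak convergence for the Navier–Stokes equations*, arXiv:1310.0256.
11. C. L. Fefferman, D. S. McCormick, J. C. Robinson and J. L. Rodrigo, *Higher order commutator estimates and local existence for the non-resistive MHD equations and related models*, J. Funct. Anal. 267 (2014); arXiv:1401.5018.
12. R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, North-Holland, 1977.
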